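\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*),noitemsep}

\newcommand{\vari}{\mathcal{V}}
\newcommand{\bx}{\boxdot}
\newcommand{\dm}{\Diamond}
\newcommand{\code}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\title[Local Finiteness and Expressibility]{Local Finiteness and Expressibility in Varieties of Heyting and Modal Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{06D20, 03B45, 03B55, 03D35, 08A40.}

\begin{document}
\begin{abstract}
We prove that a variety of Heyting algebras is locally finite if and only if membership in each of its finitely generated clones is decidable in each arity, and if and only if such membership can always be tested on finite algebras. The same holds for every variety of modal algebras. It follows that Kuznetsov's expressibility problem for an intermediate or normal modal logic is decidable exactly when the logic is decidable and locally tabular.
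\end{abstract}
\maketitle

\section{Introduction}

A variety is \emph{locally finite} if all its finitely generated members are finite. For the variety of an intermediate or normal modal logic, this says that the logic is \emph{locally tabular}: over finitely many variables it has finitely many formulas up to equivalence. For transitive modal logics, Segerberg \cite{Seg} and Maksimova \cite{Mak} identified this property with finite depth. For Heyting algebras the situation is much less clear. Mardaev \cite{Mar} found a continuum of minimal non-locally finite varieties. Hyttinen and Quadrellaro \cite{HQ}, answering a question of G.~Bezhanishvili and Grigolia \cite{BG}, constructed for each $n$ a variety $\vari_n$ whose $n$-generated members are finite although one of its $(n+1)$-generated members is not. Thus neither one particular algebra nor a fixed number of generators accounts for the failure of local finiteness, and one may wonder whether the varieties in which it fails have anything in common. See \cite{Alm} for a recent discussion.

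We give an answer in terms of generation by derived operations. Let $\Sigma$ be a finite set of terms, regarded as new connectives. A \emph{$\Sigma$-term} is a term built from variables by these connectives. A term $\varphi$ is \emph{expressible through $\Sigma$} in an algebra, or in a variety, if it is equal there to some $\Sigma$-term, i.e.\ if it lies in the clone generated by $\Sigma$. The \emph{expressibility problem}, due to Kuznetsov \cite{Kuz71}, asks to decide this given $\Sigma$ and $\varphi$. It is easily seen to be decidable for decidable locally tabular logics. Ra\c{t}\u{a}, who had given a criterion for functional completeness in intuitionistic logic \cite{Rat71}, proved that it is undecidable for $\mathsf{S4}$ \cite{Rat83} and for $\mathsf{GL}$ \cite{Rat02}. These are the closest predecessors of our work. The survey \cite{BCGM} observes that results in this area tend either to be negative or to be confined to locally tabular logics.

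We show that local finiteness is exactly the dividing line. Let $\vari$ be \emph{any} variety of Heyting algebras or of modal algebras which is not locally finite. We construct a finite set $\Sigma$ for which expressibility in $\vari$ is $\Sigma^0_1$-hard, already for terms in a fixed number of variables. We also find a term which is expressible through $\Sigma$ in every finite member of $\vari$, but not in $\vari$. Each of these two properties characterises the failure of local finiteness (Theorem~\ref{main}). No assumption is made on the axiomatisation of $\vari$, on its completeness or on its frames.

The difficulty is that we are only given some infinite finitely generated algebra, of unknown shape. By \cite{HQ}, no sequence of terms in a fixed set of variables can serve as numerals in all the varieties concerned. We use instead two observations. A finite set which is closed under the operations modulo $t$ certifies that $t\neq 1$ in our infinite algebra. Moreover, in a quotient where $t$ is as large as possible without being $1$, equations can express classical first-order statements about finite sets. Sections 2--4 develop this argument for Heyting algebras and pretransitive modal algebras at once. Section 5 treats the remaining modal varieties by a different argument.

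We fix some conventions. All signatures are finite. A \emph{modal algebra} is a Boolean algebra with finitely many unary operators preserving finite joins. We write $\dm x$ for the join of their values at $x$, and put $\dm^{\leq j}x=x\lor\dm x\lor\dots\lor\dm^jx$. A variety of modal algebras is \emph{pretransitive} if it satisfies $\dm^{\leq j+1}x=\dm^{\leq j}x$ for some $j$. When a term in variables $\bar z$ is equal to a $\Sigma$-term, we may and do assume that the latter contains only variables from $\bar z$. Throughout, $K\subseteq\omega$ is a fixed $\Sigma^0_1$-complete set.

\section{Just Infinite Algebras}

The following is a familiar way of having equationally definable principal congruences, cf.\ \cite{BP}.

\begin{definition}
Let $\vari$ be a variety whose members have a Heyting algebra reduct. A unary term $\bx$ is a \emph{deduction term} for $\vari$ if $\vari$ satisfies
\[\bx 1=1,\qquad \bx x\leq x,\qquad \bx\bx x=\bx x,\qquad \bx(x\land y)=\bx x\land\bx y,\]
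and $\bigwedge_i\bx(x_i\leftrightarrow y_i)\leq f(\bar x)\leftrightarrow f(\bar y)$ for every basic operation $f$.
\end{definition}

For Heyting algebras we take $\bx x=x$. For a pretransitive variety we take $\bx x=\neg\dm^{\leq j}\neg x$ with $j$ large enough. Until the end of Section 4, $\vari$ is a variety which has a deduction term and is not locally finite.

\begin{notation}
We put $x\Rightarrow y:=\bx(x\to y)$ and $x\approx y:=\bx(x\leftrightarrow y)$. For tuples we put $\bar x\approx\bar y:=\bigwedge_i(x_i\approx y_i)$. An element $u$ is \emph{open} if $\bx u=u$, and \emph{proper} if $u\neq1$. The open elements of $H\in\vari$ form a bounded sublattice. Each filter $F$ of this lattice gives a congruence $\{(x,y)\mid (x\approx y)\in F\}$, and the open elements of the quotient are the images of those of $H$. If $F$ is generated by $u$, we speak of computing \emph{modulo $u$}. The quotient is then in bijection with $u^\downarrow=\{x\mid x\leq u\}$. In particular, for every term $f$,
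\begin{equation}\label{cong}
(\bar x\approx\bar y)\;\leq\;(f(\bar x)\approx f(\bar y)).
\end{equation}
\end{notation}

Let $t$ be a term with open values. A valuation in $H\in\vari$ is \emph{$t$-critical} if the value of $t$ is the greatest proper open element of $H$. Under such a valuation open elements behave classically: $u\lor v=1$ if and only if $u=1$ or $v=1$, and $(u\Rightarrow t)=1$ if and only if $u\neq 1$.

\begin{lemma}\label{critical}
Let $t$ and $u$ be terms with open values.
\begin{enumerate}
\item If $t\neq1$ under a valuation in $H\in\vari$, then the induced valuation in some quotient of $H$ is $t$-critical.
\item $\vari$ satisfies $((u\Rightarrow t)\Rightarrow t)=1$ if and only if $u=1$ under every $t$-critical valuation.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $v$ is open and $v\nleq t$ in $H$. Choose a filter of open elements which is maximal among those containing $v$ and omitting $t$. In the quotient $v=1$, $t\neq1$, and by maximality every proper open element is below $t$. Taking $v=1$ gives (i). Taking $v=(u\Rightarrow t)$ shows that, if the identity in (ii) fails, then $u\neq1$ under some $t$-critical valuation. Conversely, under a $t$-critical valuation $(u\Rightarrow t)\Rightarrow t$ is $1$ exactly when $u$ is.
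\end{proof}

The first step of the next proof is a standard maximality argument, cf.\ \cite{Kuz73} for Heyting algebras.

\begin{lemma}\label{ji}
There is an infinite finitely generated $A\in\vari$ such that:
\begin{enumerate}
\item $u^\downarrow$ is finite for every proper open $u$;
\item the join of two proper open elements is proper;
\item there is $a\neq1$ with $(a\approx0)=0$;
\item for every proper open $b$ and every $e<\omega$ there are distinct proper elements $c_1,\dots,c_e\geq b$ such that $(x\approx c_j)\leq c_s$ whenever $j\leq s$ and $x\in\{c_1,\dots,c_e,1\}\setminus\{c_j\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a finitely generated algebra every congruence of finite index is finitely generated. Hence the union of a chain of congruences of infinite index has infinite index. By Zorn's Lemma, an infinite finitely generated member of $\vari$ has an infinite quotient $A$ all of whose proper quotients are finite. This gives (i). If $u\lor v=1$, then $x=(x\land u)\lor(x\land v)$ for all $x$, so (ii) follows from (i).

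Next, let $c<d$ be proper and open, and put $d'=d\lor(d\Rightarrow c)$. By (ii), $d'$ is a proper open element. Moreover $c<d'$ and
\begin{equation}\label{dense}
(d'\Rightarrow c)=(d\Rightarrow c)\land((d\Rightarrow c)\Rightarrow c)\leq c.
\end{equation}
If there is a proper open $d\neq0$, we obtain (iii) by taking $c=0$ and $a=d'$. Otherwise any $a\neq0,1$ will do. For (iv) we distinguish two cases.

\underline{Case A.} There is a greatest proper open element $o$. Every $x$ is determined by $x\land o$ and $x\lor o$, so by (i) there are infinitely many elements above $o$. Any $e$ distinct proper ones will do, since $(x\approx y)\leq o$ for $x\neq y$.

\underline{Case B.} There is no such element. By (ii) there is then no maximal proper open element. By \eqref{dense} we find proper open elements $b=c_1<\dots<c_e$ with $(c_{j+1}\Rightarrow c_j)\leq c_j$. Then $(c_i\approx c_j)\leq c_{\min(i,j)}$ for $i\neq j$, and $(1\approx c_j)=c_j$.
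\end{proof}

\begin{notation}
We fix such an $A$, and generators $\bar g=(g_1,\dots,g_n)$ of it with $n\geq4$ and $g_1,\dots,g_4$ distinct. We use the letters $g_i$ also as variables, and call the valuation sending each of them to the corresponding generator \emph{standard}. We put
\[\beta:=\bigvee_{1\leq i<j\leq4}(g_i\approx g_j).\]
Its standard value $\beta^A$ is proper by Lemma~\ref{ji}(ii).
\end{notation}

\begin{lemma}\label{omega}
There is a finite set $\Omega$ of terms $f(\bar g,\bar x)$, each above $\beta$ in $\vari$, such that under the standard valuation no finite subset of $A$ is closed under all the operations $\bar x\mapsto f(\bar g,\bar x)$, the nullary ones included.
\end{lemma}
\begin{proof}
Put $b=\beta^A$, and choose finitely many terms in $\bar g$ naming all elements of $b^\downarrow$. Let $\Omega$ consist of the terms $\beta\lor g_i$ and
\[\beta\lor f_0\big(x_1\land(\beta\to r_1),\dots,x_l\land(\beta\to r_l)\big),\]
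where $f_0$ is a basic operation and $r_1,\dots,r_l$ are among the chosen terms. Every $x\in A$ satisfies $x=(x\lor b)\land(b\to(x\land b))$. By induction on a term for $x$, a set closed under $\Omega$ therefore contains $x\lor b$. As $A$ is infinite and $b^\downarrow$ is finite, there are infinitely many such elements.
\end{proof}

\section{Grammars and Connectives}

In a $\Sigma$-term, anything may be substituted for any argument of a connective. In this section we show how to impose some discipline on these substitutions.

\begin{definition}
A \emph{grammar} consists of a tuple of variables $\bar y$, \emph{sorts} $1,\dots,e$, and finitely many \emph{productions} $(f;s_1,\dots,s_l;s)$, where $f(\bar y,x_1,\dots,x_l)$ is a term and $s_1,\dots,s_l\leq s$ are sorts. The terms of each sort are defined by recursion: if each $\varphi_j$ has sort $s_j$, then $f(\bar y,\varphi_1,\dots,\varphi_l)$ has sort $s$.
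\end{definition}

We shall represent each production by a connective $\sigma(z_0,\dots,z_k,x_1,\dots,x_l)$, with $\bar y$ among $z_1,\dots,z_k$. The \emph{regular} $\Sigma$-terms are defined by recursion: $z_0$ is regular, and so is $\sigma(T_0,z_1,\dots,z_k,T'_1,\dots,T'_l)$ whenever $T'_1,\dots,T'_l$ are regular and $T_0$ is any $\Sigma$-term. Such a term is a \emph{derivation of sort $s$} if $\sigma$ represents a production $(f;s_1,\dots,s_l;s)$ and each $T'_j$ is a derivation of sort $s_j$. Reading off its productions, we obtain from a derivation a term of the grammar of the same sort.

\begin{lemma}\label{rigid}
Let $Q$ be a subset of an algebra, and let $a,a^*,a'\in Q$ be distinct. For $1\leq i\leq k$ define a valuation $v_i$ by
\[v_i(z_j)=a\quad(0\leq j<i),\qquad v_i(z_i)=a^*,\qquad v_i(z_j)=a'\quad(i<j\leq k).\]
Suppose that, on arguments from $Q$, every $\sigma\in\Sigma$ takes values in $Q\setminus\{a^*\}$, and takes the value $a$ only on tuples of the form $(v_i(\bar z),a,\dots,a)$. Then every $\Sigma$-term in $\bar z$ which has the value $a$ under all the $v_i$ is regular.
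\end{lemma}
\begin{proof}
We use induction on the term. The only variable with this property is $z_0$. Suppose the term is $\sigma(T_0,\dots,T_k,T'_1,\dots,T'_l)$. Each $T'_j$ has the value $a$ under all the $v_i$, so it is regular. Under each $v_i$ the tuple $(T_0,\dots,T_k)$ evaluates to some $v_{i'}(\bar z)$, so one of $T_1,\dots,T_k$ has the value $a^*$. The only $\Sigma$-term with this value is $z_i$. Hence $T_1,\dots,T_k$ is a permutation of $z_1,\dots,z_k$. Counting the occurrences of $a$ now gives $i'=i$, and so $T_i=z_i$.
\end{proof}

The term $\pi\to\zeta$ in the next proof is modelled on Jankov's characteristic formulas \cite{Jan}.

\begin{proposition}\label{simulation}
Consider a grammar with last sort $e$, whose variables $\bar y$ include $\bar g$ and all of whose terms are above $\beta$ in $\vari$. There are a finite set $\Sigma$, a tuple $\bar z$ and a computable map $\varphi(\bar y)\mapsto\code{\varphi}(\bar z)$ such that, whenever $\beta\leq\varphi$ holds in $\vari$:
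\begin{enumerate}
\item if $\varphi$ is equal in $H\in\vari$ to a term of sort $e$, then $\code\varphi$ is expressible through $\Sigma$ in $H$;
\item $\code\varphi$ is expressible through $\Sigma$ in $\vari$ if and only if $\varphi$ is equal in $\vari$ to a term of sort $e$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $z_0,z_1,z_2,z_3$ be new variables, and let $z_4,\dots,z_k$ list $\bar y$ and further new variables $w_1,\dots,w_e$. Put $\gamma_s=\beta\lor w_s$ and
\begin{gather*}
\rho=(z_1\approx0)\land(z_2\approx0),\qquad \rho_1=\rho\land(z_3\approx0),\qquad\rho_2=\rho\land(z_3\approx1),\\
\zeta=z_0\lor(z_0\approx0)\lor\rho,\qquad
\pi=\bigvee_{i=1}^k\Big(\bigwedge_{j<i}(z_j\approx z_0)\land(z_i\approx0)\land\bigwedge_{j>i}(z_j\approx1)\Big),\\
\code{s,\varphi}=(\pi\to\zeta)\land\big(\beta\lor((\rho_1\to\gamma_s)\land(\rho_2\to\varphi))\big).
\end{gather*}
We let $\code\varphi=\code{e,\varphi}$. For each production $(f;s_1,\dots,s_l;s)$, the set $\Sigma$ contains
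\[\sigma=\Big(\big(\pi\land\textstyle\bigwedge_j(x_j\approx\zeta)\big)\to\zeta\Big)\land\big(\beta\lor((\rho_1\to f')\land(\rho_2\to f))\big),\]
where $f'=\big(\bigwedge_j(x_j\approx\gamma_{s_j})\big)\to\gamma_s$.

\underline{Correct applications}. Let $\varphi_j\geq\beta$ and $x_j=\code{s_j,\varphi_j}$. Each disjunct of $\pi$ identifies each of $g_1,\dots,g_4$ with one of $z_0,0,1$, so $\pi\leq\beta$. Also $\rho_1\land\rho_2=0$ and $\rho\leq\zeta$. Hence $x_j$ equals $\zeta$ modulo $\pi$, equals $\gamma_{s_j}$ modulo $\rho_1$, and equals $\varphi_j$ modulo $\rho_2$. Therefore $\vari$ satisfies
\[\sigma(\bar z,\code{s_1,\varphi_1},\dots,\code{s_l,\varphi_l})=\code{s,f(\bar y,\varphi_1,\dots,\varphi_l)}.\]
By induction, $\code{s,\psi}$ is expressible in $\vari$ for every $\psi$ of sort $s$. This proves (i) and one direction of (ii). For the other, suppose that $\code\varphi$ is equal in $\vari$ to a $\Sigma$-term $T$.

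\underline{$T$ is regular}. Take $a\in A$ as in Lemma~\ref{ji}(iii), and let $Q=\{0,a,1\}$, $a^*=0$ and $a'=1$. On arguments from $Q$ we have $\beta=1$, so $\sigma$ equals its first conjunct. For $x,y\in Q$ we have $(x\approx0)\in\{0,1\}$, and $(x\approx y)\leq a$ if $x\neq y$. Hence $\zeta\in\{a,1\}$, and $\zeta=1$ gives $\sigma=1$. If $\zeta=a$, then $z_0=a$. In this case $\pi\land\bigwedge_j(x_j\approx\zeta)$ is $1$ on tuples of the form $(v_i(\bar z),a,\dots,a)$, and is below $a$ on all others. Thus $\sigma$ is $a$ on the former and $1$ on the latter. Under every $v_i$ we have $\rho=0$ and $\code\varphi=a$, so Lemma~\ref{rigid} applies to $T$.

\underline{$T$ is a derivation}. Take $c_1,\dots,c_e$ as in Lemma~\ref{ji}(iv) with $b=\beta^A$. Extend the standard valuation by $z_0=1$, $z_1=z_2=z_3=0$ and $w_s=c_s$. Then $\rho_1=1$ and $\rho_2=0$, so in a regular term $\sigma$ acts as $f'$, whatever its first argument is. On arguments from $\{c_1,\dots,c_e,1\}$, the value of $f'$ is $c_s$ if $x_j=c_{s_j}$ for all $j$, and is $1$ otherwise. By induction, a regular term has one of these values, and has the value $c_s$ only if it is a derivation of sort $s$. Since $\code\varphi$ has the value $c_e$, the term $T$ is a derivation of sort $e$.

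Let $\psi$ be the term of the grammar that $T$ derives. Evaluate $\bar y$ arbitrarily in any member of $\vari$, and put $z_1=z_2=0$, $z_3=1$. Now $\sigma$ acts as $\beta\lor f$, so $T$ has the value of $\psi$, while $\code\varphi$ has the value of $\varphi$. Thus $\varphi=\psi$ holds in $\vari$.
\end{proof}

\section{Finite Models}

We now construct a grammar whose terms certify that a first-order sentence has a finite model, in the spirit of Trakhtenbrot's Theorem \cite{Tra}.

\begin{notation}
We suppress $\bar g$ in the members of $\Omega$. Let $G_0$ be the set of nullary members of $\Omega$. Let $G_{j+1}$ consist of $G_j$ and all terms $f(\bar a)$ with $f\in\Omega$ and $\bar a$ from $G_j$. Given a valuation of $\bar g$ in $H$, we write $G_j^H$ for the set of values of these terms. Once $G^H_{j+1}=G^H_j$, the sequence of these sets is constant. We put
\[t_M:=\bigwedge_{x\in G_{M+1}}\ \bigvee_{y\in G_M}(x\approx y).\]
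If $G^H_{M+1}=G^H_M$, then $t_M=1$ in $H$.
\end{notation}

By Matiyasevich's Theorem \cite{Mat}, there are polynomials $P,P'$ over $\omega$ such that $m\in K$ if and only if $P(m,\bar x)=P'(m,\bar x)$ has a solution in $\omega$. We describe a relational first-order sentence $\Theta$. Its symbols include $<$, two ternary symbols, unary symbols $E$ and $I$, a binary symbol $B$, and a symbol for the graph of each $f\in\Omega$. It says that $<$ is a linear order, so that a finite universe can be identified with an initial segment of $\omega$. Writing $B_j=\{z\mid B(j,z)\}$, it also says:
\begin{enumerate}[label=(\alph*)]
\item the ternary symbols obey the recursion equations for the graphs of addition and multiplication, and $E$ is a singleton $\{\mu\}$;
\item $P(\mu,\bar x)=P'(\mu,\bar x)$ has a solution, with all intermediate values in the universe;
\item $B_0$ is the set of values of the nullary $f\in\Omega$, and $B_{j+1}$ consists of $B_j$ and those elements which are values of some $f\in\Omega$ on arguments from $B_j$;
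\item every $f\in\Omega$ has a value on all tuples of arguments from $B_\mu$;
\item $\mu+1$ exists, $B_\mu=I$ and $B_{\mu+1}\neq B_\mu$.
\end{enumerate}
Given a valuation of $\bar g$ in $H$, a \emph{model in $H$} is a model of $\Theta$ on a finite subset of $H$ in which the graph symbols denote the restrictions of the actual graphs.

\begin{lemma}\label{models}
\begin{enumerate}
\item If there is a model in $H$ with $I=G^H_m$, then $m\in K$.
\item If $m\in K$, then there is $M$ such that, whenever $G_{M+1}^H\neq G_M^H$, there is a model in $H$ with universe $G_M^H$ and $I=G_m^H$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), conditions (c) and (d) give $B_j=G_j^H$ for $j\leq\mu+1$. By (e), $G_m^H=G_\mu^H\neq G^H_{\mu+1}$. The sets $G^H_j$ increase strictly until they become constant, so $\mu=m$, and $m\in K$ by (b). In (ii), take $M$ greater than $m$ and all values occurring in a solution. The sets $G_0^H,\dots,G^H_M$ increase strictly, so the last has more than $M$ elements. Order it arbitrarily, put $\mu=m$, and define the other relations as $\Theta$ prescribes.
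\end{proof}

\begin{proposition}\label{grammar}
There are a grammar as in Proposition~\ref{simulation} and a computable sequence of terms $\varphi_m\geq\beta$ such that:
\begin{enumerate}
\item $\varphi_m$ is equal in $\vari$ to a term of the last sort if and only if $m\in K$;
\item in each finite $H\in\vari$, every $\varphi_m$ is equal to a term of the last sort.
\end{enumerate}
\end{proposition}
\begin{proof}
\underline{Removing quantifiers}. We may assume that $\Theta$ is built with $\neg,\land,\exists$, and that a quantifier in the scope of $j$ others binds $u_{j+1}$. Add a unary symbol $D$, and a $j$-ary symbol $R_\psi$ for each occurrence of a subformula $\psi$ in the scope of $j$ quantifiers. Let $\theta(\bar u)$ be the conjunction of $R_\Theta$, of $I(u_1)\to D(u_1)$, and of all the formulas
\[R_\psi(u_1,\dots,u_j)\leftrightarrow \big(D(u_1)\land\dots\land D(u_j)\land\psi'\big).\]
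Here $\psi'$ is $\psi$ if $\psi$ is atomic, with graph atoms written as equations. Otherwise $\psi'$ is obtained from $\psi$ by replacing each immediate subformula $\chi$ by its atom $R_\chi$. Thus $\theta$ is a Boolean combination of equations and of \emph{relational atoms}, by which we mean formulas $R(\bar r)$ and $\exists u\,R(\bar r,u)$, where $\bar r$ is a tuple of terms. If finite relations on $H$ satisfy $\forall\bar u\,\theta$, they give a model in $H$ with universe $D$ and the same $I$. Conversely, a model in $H$ expands to such relations, all of them on its universe.

\underline{Tables}. The \emph{auxiliary terms} are those built from $1$ by the members of $\Omega$ and by $\land,\lor,\approx,\Rightarrow$. They contain only the variables $\bar g$ and are above $\beta$. A \emph{table} for a $d$-ary symbol $R$ is a finite set, also denoted by $R$, of tuples $(h,a_1,\dots,a_d)$ of auxiliary terms. With new variables $\bar p=(p_0,\dots,p_d)$ we put
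\[R[\bar p]:=\beta\lor\bigvee_{(h,\bar a)\in R}\Big(\bx h\land\bigwedge_{1\leq i<d}(p_i\approx a_i)\land\big(\bx p_0\lor(p_d\approx a_d)\big)\Big).\]
For $d=0$ only the conjunct $\bx h$ is kept. To a relational atom $\alpha$ we attach a tuple $\bar r_\alpha$, namely $(0,\bar r)$ if $\alpha$ is $R(\bar r)$, and $(1,\bar r,0)$ if $\alpha$ is $\exists u\,R(\bar r,u)$.

Consider a valuation in an algebra $H$ such that $\beta\neq1$ and joins of proper open elements are proper. The table defines the finite relation $R^H$ consisting of the values of those $\bar a$ for which some row $(h,\bar a)$ has $h=1$. By inspection,
\begin{equation}\label{table}
R[\bar r_\alpha]=1\quad\Longleftrightarrow\quad\alpha\text{ is true of }R^H.
\end{equation}

\underline{The grammar}. Take one more unary symbol $S$. We consider the relational atoms of $\theta$ together with the atoms $S(u_i)$ and $S(f(u_1,\dots,u_l))$, for $l$-ary $f\in\Omega$ and $i\leq l$. The first sort generates the auxiliary terms. For each symbol $R$ there is a sort generating the terms $R[\bar p]$, for all tables. For each of our atoms $\alpha$, with symbol $R$, there is a sort generating the terms $R[\bar r_\alpha]$, for all tables. Each of these sorts has two productions: one gives $\beta$, and the other adds the disjunct for one row.

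The last sort has a single production. Its arguments are an auxiliary term $h$ and one term $X_R$ or $X_\alpha$ from each of the sorts just described. Put $t=\bx h$. Obtain $\hat\theta$ from $\theta$, written with $\neg$ and $\land$, by replacing $=$ by $\approx$, each relational atom $\alpha$ by $X_\alpha$, and each negation $\neg\psi$ by $\psi\Rightarrow t$. Let $\chi$ be the meet of the terms
\begin{align}
&(\bar p\approx\bar r_\alpha)\Rightarrow(X_R\approx X_\alpha)&&\text{for each atom $\alpha$, with symbol $R$},\label{link}\\
&\Big(t\land\bigwedge_{i=1}^lX_{S(u_i)}\Big)\Rightarrow X_{S(f(\bar u))}&&\text{for each $l$-ary }f\in\Omega,\label{closed}\\
&(\hat\theta\Rightarrow t)\Rightarrow t.\label{truth}
\end{align}
The production returns $\chi\land(\bx q\lor X_I)$, where $q$ is a new variable. All terms of the grammar are above $\beta$. Finally, let $I_m$ be the table $\{(1,a)\mid a\in G_m\}$, and put $\varphi_m=\bx q\lor I_m[\bar p]$.

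\underline{Soundness}. Suppose that $\varphi_m=\chi\land(\bx q\lor X_I)$ holds in $\vari$, for some choice of arguments. Substituting $1$ for $q$ gives $\chi=1$. Substituting $0$ then gives $X_I=I_m[\bar p]$. Let $R$ denote the table from which $X_R$ is built. As $\bar p$ does not occur in $X_\alpha$, substituting $\bar r_\alpha$ for $\bar p$ in \eqref{link} gives $X_\alpha=R[\bar r_\alpha]$ in $\vari$.

Consider the standard valuation in $A$. If $t=1$, then by \eqref{table} and \eqref{closed} the finite set $S^A$ is closed under $\Omega$, contradicting Lemma~\ref{omega}. So $t\neq1$, and by Lemma~\ref{critical}(i) the induced valuation in some quotient $H$ of $A$ is $t$-critical. This remains so however we evaluate the variables other than $\bar g$, and $\beta\leq t\neq1$. By \eqref{truth} and Lemma~\ref{critical}(ii), $\hat\theta=1$ for all values of $\bar u$ in $H$. By \eqref{table}, the finite relations $R^H$ satisfy $\forall\bar u\,\theta$, and $I^H=G_m^H$. Lemma~\ref{models}(i) gives $m\in K$.

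\underline{Completeness}. Let $m\in K$, and take $M$ as in Lemma~\ref{models}(ii). Put $h=t_M$, so that $t=t_M$. We choose one table for each symbol $R$, and build $X_R$ and all the corresponding $X_\alpha$ from it. Then \eqref{link} equals $1$ by \eqref{cong}. For $I$ we choose $I_m$, and for $S$ we choose $I_M$. If $f\in\Omega$ and $\bar a$ is a tuple from $G_M$, then $f(\bar a)\in G_{M+1}$, so \eqref{cong} gives
\[t_M\land(\bar u\approx\bar a)\leq\bigvee_{y\in G_M}(f(\bar u)\approx y).\]
By distributivity, \eqref{closed} equals $1$.

The \emph{kernel} of a valuation is the set of pairs of terms from $G_{M+1}$ which have the same value. For each kernel $\varepsilon$ of a $t$-critical valuation, define the auxiliary term
\[h_\varepsilon=\bigwedge_{(x,y)\in\varepsilon}(x\approx y)\;\land\bigwedge_{(x,y)\in G_{M+1}^2\setminus\varepsilon}((x\approx y)\Rightarrow t).\]
Under a $t$-critical valuation, $h_\varepsilon=1$ if and only if the kernel is $\varepsilon$. Fix one $t$-critical valuation with kernel $\varepsilon$, say in $H$. Since $t_M\neq1$, there is a model in $H$ with universe $G^H_M$ and $I=G_m^H$. Expand it to relations satisfying $\forall\bar u\,\theta$, and represent each relation $R$ by a set $R_\varepsilon$ of tuples of terms from $G_M$. The kernel determines the graphs of the members of $\Omega$ restricted to $G_M^H$. Hence the sets $R_\varepsilon$ give a model, together with its expansion, under \emph{every} valuation with kernel $\varepsilon$.

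For each symbol $R$ other than $I$ and $S$, we now choose the table consisting of all $(h_\varepsilon,\bar a)$ with $\bar a\in R_\varepsilon$, as $\varepsilon$ ranges over the finitely many kernels above. By \eqref{table}, $\hat\theta=1$ under every $t$-critical valuation. By Lemma~\ref{critical}(ii), \eqref{truth} equals $1$. Thus $\chi=1$ in $\vari$, and the production returns $\varphi_m$.

\underline{Finite algebras}. Let $H\in\vari$ be finite and let $m$ be arbitrary. Put $M=|H|$. Choose $h$ and the tables for $I$ and $S$ as above, and let the other tables be empty. Again \eqref{link} and \eqref{closed} equal $1$. Moreover $t_M=1$ holds in $H$, so \eqref{truth} equals $1$ in $H$. This proves (ii).
\end{proof}

\section{Modal Algebras without a Deduction Term}

In this section $\vari$ is a variety of modal algebras which is not pretransitive. Such a variety is never locally finite, cf.\ \cite{SS}. Numerals are now easy to find, but there is no term which tests equality. We write $x\oplus y$ for the symmetric difference.

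\begin{lemma}\label{layers}
There is $A\in\vari$ containing:
\begin{enumerate}
\item pairwise disjoint nonzero elements $L_0,L_1,\dots$ such that $L_{j+1}\leq\dm L_j$, and $L_i\land\dm L_j=0$ for $i>j+1$;
\item disjoint nonzero elements $U,W$ such that $W\leq\dm U$ and $U\land\dm W\in\{0,U\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Taking a product of counterexamples to the pretransitivity identities, we find $A\in\vari$ and $x\in A$ such that the sequence $\dm^{\leq j}x$ is strictly increasing. Put $L_0=x$ and $L_{j+1}=\dm^{\leq j+1}x\land\neg\dm^{\leq j}x$. This gives (i). For (ii), let $U_0=L_0\land\neg\dm L_1$. If $L_1\land\dm U_0\neq0$, take $U=U_0$ and $W=L_1\land\dm U_0$, so that $U\land\dm W=0$. Otherwise take $U=L_0\land\dm L_1$ and $W=L_1$. Then $W\leq\dm U$ and $U\leq\dm W$.
\end{proof}

\begin{notation}
For an element $\rho$ of a modal algebra, $\rho^\downarrow$ is a modal algebra with complement $\rho\land\neg x$ and diamond $\rho\land\dm x$. We write $\varphi^\rho$ for the term which computes $\varphi$ in $\rho^\downarrow$, after replacing each variable $y$ by $y\land\rho$. For $N\geq3$ we let $A_N$ be the algebra $(L_2\lor\dots\lor L_N)^\downarrow$, which need not belong to $\vari$.
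\end{notation}

\begin{lemma}\label{machine}
There are a grammar with two sorts and a computable sequence of terms $\varphi_m$, all written with Boolean operations and $\dm$, such that:
\begin{enumerate}
\item if $m\in K$, then some term of sort $2$ is equal to $\varphi_m$ in every modal algebra;
\item if some term of sort $2$ is equal to $\varphi_m$ in every $A_N$, then $m\in K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a counter machine accepting $K$ \cite{Min} which empties its counters before halting. Treating its state as a first coordinate, we obtain finitely many rules $\bar u(\bar x)\mapsto\bar v(\bar x)$ on $\omega^d$, whose entries are constants or have the form $x_i+\text{constant}$. They are such that $m\in K$ if and only if $(1,m,0,\dots,0)$ can be transformed into $(0,\dots,0)$.

The variables of the grammar are $q,p,w_1,\dots,w_d$. We read $0$ as $q$ and $x+1$ as $x\lor\dm x$, and sort $1$ generates the resulting numerals. For a $d$-tuple of terms put $[\bar y]=p\land\bigvee_i(w_i\land y_i)$. Sort $2$ has a production returning $[0,\dots,0]$. For each rule it also has a production which, from $X$ of sort $2$ and $\bar x$ of sort $1$, returns
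\[[\bar u(\bar x)]\;\lor\;\Big(\neg p\land\big(X\lor\dm(p\land(X\oplus[\bar v(\bar x)]))\big)\Big).\]
Put $\varphi_m=[1,m,0,\dots,0]$. If $X=[\bar v(\bar x)]$, the second disjunct vanishes. Following an accepting computation backwards, we obtain (i).

For (ii), let $X_0,\dots,X_r$ be the successive terms of sort $2$ in the construction of the given term. Then $p\land X_i=[\bar k_i]$ for some $\bar k_i\in\omega^d$, and the terms $\neg p\land X_i$ increase with $i$. Take $N$ sufficiently large and put $q=L_2$ in $A_N$. Each numeral $j$ under consideration has the value $L_2\lor\dots\lor L_{j+2}$. From $X_r=\varphi_m$ we get $\bar k_r=(1,m,0,\dots,0)$ and $\neg p\land X_r=0$, for all values of $p$ and $\bar w$.

Suppose that $X_{i+1}$ is obtained using a rule instance $\bar k_{i+1}\mapsto\bar k$ with $\bar k\neq\bar k_i$. Choose a coordinate where $\bar k$ and $\bar k_i$ differ, and let $j$ be the larger of the two entries. Give the corresponding variable in $\bar w$ the value $1$ and the others the value $0$, and put $p=L_{j+2}$. Then $p\land(X_i\oplus[\bar k])=L_{j+2}$, so $0\neq L_{j+3}\leq\neg p\land X_{i+1}$, a contradiction. Hence $\bar k_r,\dots,\bar k_0$ is an accepting computation.
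\end{proof}

\begin{proposition}\label{modal}
There are a finite set $\Sigma$ and a computable sequence of terms $\psi_m$ in a fixed tuple of variables such that:
\begin{enumerate}
\item if $m\in K$, then $\psi_m$ is expressible through $\Sigma$ in the variety of all modal algebras;
\item if $\psi_m$ is expressible through $\Sigma$ in $\vari$, then $m\in K$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $z_0,\dots,z_4$ be new variables. Let $z_5,\dots,z_k$ list the variables of the grammar of Lemma~\ref{machine} and new variables $r_0,r_1,r_2$. With indices modulo $3$, put $r'_i=r_i\land\neg r_{i+1}\land\neg r_{i+2}$ and
\[\rho=\neg z_1\land z_2\land z_3\land\bigvee_{i<3}\big(r'_i\land\dm(r'_{i-1}\land\dm r'_{i-2})\big),\qquad\rho_1=\rho\land z_4,\qquad\rho_2=\rho\land\neg z_4.\]
For $1\leq i\leq k$, with $j$ ranging over $0,\dots,k$, put
\[\alpha_i=\bigwedge_{j\leq i}z_j\land\bigwedge_{j>i}\neg z_j,\qquad\gamma_i=z_i\land\bigwedge_{j\neq i}\neg z_j.\]
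The terms $\rho_1,\rho_2,\alpha_i,\gamma_i$ are pairwise disjoint. Put $E_1=q$, $E_2=\dm q\land\neg q$ and
\[\code{s,\varphi}=\bigvee_i(\alpha_i\land\dm\gamma_i)\lor E_s^{\rho_1}\lor\varphi^{\rho_2},\qquad\psi_m=\code{2,\varphi_m}.\]
For each production $(f;s_1,\dots,s_l;s)$, the set $\Sigma$ contains
\[\sigma=\bigvee_i\Big(\alpha_i\land\bigwedge_jx_j\land\dm\big(\gamma_i\land\bigwedge_j\neg x_j\big)\Big)\lor(f')^{\rho_1}\lor f^{\rho_2},\]
where $f'=E_s\land\bigwedge_j\dm^{\leq1}(E_{s_j}\land x_j)$.

\underline{Correct applications}. Let $x_j=\code{s_j,\chi_j}$. The meets of $x_j$ with $\alpha_i,\gamma_i,\rho_1,\rho_2$ are respectively $\alpha_i\land\dm\gamma_i$, $0$, $E_{s_j}^{\rho_1}$ and $\chi_j^{\rho_2}$. Also $E_s\leq\dm^{\leq1}E_{s_j}$, since $s_j\leq s$. Hence $\sigma(\bar z,\bar x)=\code{s,f(\bar y,\bar\chi)}$ in every modal algebra, and (i) follows from Lemma~\ref{machine}(i). For (ii), suppose that $\psi_m$ is equal in $\vari$ to a $\Sigma$-term $T$.

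\underline{$T$ is regular}. Let $Q=\{0,U,W,U\lor W\}$, $a=W$, $a^*=U\lor W$ and $a'=0$. On arguments from $Q$, the three terms $r'_i$ take pairwise disjoint values in $Q$. One of them is therefore $0$, and so $\rho=0$. The terms $\alpha_i\land\bigwedge_jx_j$ and $\gamma_i\land\bigwedge_j\neg x_j$ also take pairwise disjoint values in $Q$. Thus $\sigma=0$ unless, for some $i$, these two values are $W$ and $U$ in some order, in which case all other disjuncts vanish. The order $(U,W)$ gives $\sigma=U\land\dm W\in\{0,U\}$. The order $(W,U)$ gives $\sigma=W$, and it occurs exactly on the tuple $(v_i(\bar z),W,\dots,W)$. Since $\psi_m=W$ under every $v_i$, Lemma~\ref{rigid} applies to $T$.

\underline{$T$ is a derivation}. Fix $N\geq3$. Let $r_i$ be the join of the $L_j$ with $j\leq N$ and $j\equiv i\pmod3$. Put $z_0=z_1=0$ and $z_2=z_3=L_2\lor\dots\lor L_N$. Then $\rho$ is the top element of $A_N$. Since $\alpha_i\leq z_1=0$, in a regular term $\sigma$ acts as $(f')^{\rho_1}\lor f^{\rho_2}$, whatever its first argument is.

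First put $z_4=1$ and $q=L_2$. In $A_N$ we have $E_1=L_2$ and $E_2=L_3$. On arguments from $\{0,E_1,E_2\}$, the value of $f'$ is $E_s$ if $x_j=E_{s_j}$ for all $j$, and is $0$ otherwise. As $\psi_m$ has the value $E_2$, induction shows that $T$ is a derivation of sort $2$.

Now put $z_4=0$, and evaluate the variables of the grammar arbitrarily in $A_N$. Then $T$ has the value in $A_N$ of the term it derives, and $\psi_m$ has the value in $A_N$ of $\varphi_m$. This holds for every $N$, so $m\in K$ by Lemma~\ref{machine}(ii).
\end{proof}

\section{Locally Finite Varieties}

\begin{theorem}\label{main}
Let $\vari$ be a variety of Heyting algebras, a variety of modal algebras, or any variety with a deduction term. The following are equivalent:
\begin{enumerate}
\item $\vari$ is locally finite;
\item for every finite $\Sigma$ and every $k\geq1$, the set of terms in $x_1,\dots,x_k$ which are expressible through $\Sigma$ in $\vari$ is decidable;
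\item for every finite $\Sigma$, a term which is expressible through $\Sigma$ in each finite member of $\vari$ is expressible through $\Sigma$ in $\vari$.
\end{enumerate}
If $\vari$ is not locally finite, then the set in \textup{(ii)} is $\Sigma^0_1$-hard for some $\Sigma$ and $k$.
\end{theorem}
\begin{proof}
Let $F_k$ be the free $\vari$-algebra on $x_1,\dots,x_k$. A term in these variables is expressible in $\vari$ if and only if its value in $F_k$ lies in the closure of the generators under $\Sigma$. This is also equivalent to its being expressible in $F_k$. If $F_k$ is finite, both (ii) and (iii) follow for such terms. Suppose now that $\vari$ is not locally finite.

\underline{Case A.} $\vari$ has a deduction term. By Propositions~\ref{simulation} and~\ref{grammar}, the term $\code{\varphi_m}$ is expressible in $\vari$ if and only if $m\in K$, while it is expressible in each finite member of $\vari$ for every $m$. This gives hardness and refutes (ii). Any $m\notin K$ refutes (iii).

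\underline{Case B.} $\vari$ has no deduction term. Then it is a variety of modal algebras which is not pretransitive, and Proposition~\ref{modal} gives hardness and refutes (ii). If (iii) held, then $m\notin K$ would be equivalent to $\psi_m$ being inexpressible in some finite modal algebra. Expressibility in a given finite algebra is decidable, so the complement of $K$ would be recursively enumerable, a contradiction.
\end{proof}

\begin{corollary}\label{logics}
Let $L$ be an intermediate logic, or a normal modal logic with finitely many modalities. The expressibility problem for $L$ is decidable if and only if $L$ is decidable and locally tabular. If $L$ is recursively axiomatisable and not locally tabular, the problem is $\Sigma^0_1$-complete.
\end{corollary}
\begin{proof}
Suppose that $L$ is decidable and locally tabular. We close the variables of the given formula under $\Sigma$, discarding formulas equivalent to earlier ones. This process terminates and decides the problem. Conversely, if the problem is decidable, then $L$ is locally tabular by Theorem~\ref{main}. It is also decidable: for a new variable $p$, we have $\varphi\in L$ if and only if $\varphi\land p$ is equivalent to a variable, i.e.\ is expressible through the empty set. Finally, if $L$ is recursively axiomatisable, the problem is recursively enumerable.
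\end{proof}

The same dichotomy holds for deciding whether two finite sets of connectives have equal expressive power, since $\varphi$ is expressible through $\Sigma$ exactly when $\Sigma$ and $\Sigma\cup\{\varphi\}$ do. We close by noting that the number $k$ in Theorem~\ref{main} has to depend on the variety.

\begin{corollary}
For every $n\geq1$ there is a variety of Heyting algebras in which conditions \textup{(ii)} and \textup{(iii)} of Theorem~\ref{main} hold for terms in $n$ variables, but both fail in general.
\end{corollary}
\begin{proof}
The variety $\vari_n$ of \cite{HQ} is not locally finite, but its free algebra on $n$ generators is finite. Apply Theorem~\ref{main} and the first paragraph of its proof.
\end{proof}

\end{document}
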